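\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\hf}{\hat f}
\newcommand{\tG}{\widetilde G}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Stable sets and dimension without hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda$ be an arbitrary compact invariant set of a $C^\infty$ map in any dimension. We bound the Hausdorff dimension of the set of points that converge to $\Lambda$ and have a positive Lyapunov exponent. For hyperbolic sets the bound sharpens an inequality of Shafikov and Wolf, and it holds in class $C^1$. For diffeomorphisms of surfaces and automorphisms of complex surfaces it is an equality as soon as $\Lambda$ carries a measure of saddle type. Neither the positivity of the exponent nor the $C^\infty$ hypothesis can be dropped in general.
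\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a Riemannian manifold of dimension $n$. Let $f$ be a diffeomorphism of $M$ or, if $M$ is compact, any differentiable self-map. Given a compact set $\Lambda$ with $f(\Lambda)\subset\Lambda$, we study its stable set
\[
W^s(\Lambda)=\{x\in M:\ \dist(f^m(x),\Lambda)\to0 \text{ as } m\to\infty\}.
\]
Put $s=\lim_m\frac1m\log\max_\Lambda\|Df^m\|$. Shafikov and Wolf \cite{SW} proved that
\begin{equation}\label{sw}
\dim_H W^s(\Lambda)\le n+\frac{P(\phi^u)}{s}
\end{equation}
when $\Lambda$ is a non-trivial mixing locally maximal hyperbolic set of a $C^2$ diffeomorphism. Here $P(\phi^u)$ is the pressure of $\phi^u=-\log|\det Df|_{E^u}|$. Finer bounds, involving all singular values of the derivative, are known for repellers and for unstable slices of hyperbolic sets; see Zhang \cite{Z}, Feng and Simon \cite{FS} and Qu \cite{Q}. These also require uniform hyperbolicity. Without it there are results for special classes, such as the Palis--Yoccoz horseshoes \cite{MPY} and rational maps \cite{GPR}.

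Our aim is to remove all the dynamical hypotheses on $\Lambda$ from \eqref{sw}. Example~1 below shows that this forces two changes. First, orbits without expansion must be left out. Let $\overline\chi(x)$ and $\underline\chi(x)$ be the upper and lower limits of $\frac1m\log\|Df^m(x)\|$, and put
\[
W^s_+(\Lambda)=\{x\in W^s(\Lambda):\ \overline\chi(x)>0\}.
\]
Second, the role of $E^u$ cannot be given to the unstable Oseledets spaces of the measures on $\Lambda$. One must use only the directions that are really expanded along orbits converging to $\Lambda$.

To record these directions, let $\pi:\hat M\to M$ be the bundle of pairs $(x,Q)$, where $Q$ is a self-adjoint operator on $T_xM$ with $0\le Q\le I$. Define
\begin{equation}\label{riccati}
\hf(x,Q)=\big(f(x),\,R(I+R)^{-1}\big),\qquad R=Df(x)\,Q\,Df(x)^*,
\end{equation}
and let $E(x,Q)\subset T_xM$ be the range of $Q$. The map $\hf$ is continuous. Let $\hat\Lambda$ be the closure of the union of the $\omega$-limit sets of the points $(x,I)$, $x\in W^s(\Lambda)$. This is a compact invariant set lying over $\Lambda$.

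If $\nu$ is an ergodic measure on $\hat\Lambda$, then $E$ has almost everywhere a constant dimension $k$, and the Lyapunov exponents $\ell_1\ge\dots\ge\ell_k$ of $Df|_E$ are positive (Lemma~\ref{exponents}). We write $\ell(\nu)=(\ell_1,\dots,\ell_k,0,\dots,0)\in\bR^n$ and $h(\nu)=h_{\pi_*\nu}(f)$. For $\ell\in\bR^n$ and an integer $d\in[0,n]$ let $\Phi^d(\ell)$ be the sum of the $d$ smallest entries of $\ell$, and interpolate linearly between consecutive integers. Let $\cE$ be the set of ergodic measures on $\hat\Lambda$ with $k\ge1$, and put
\begin{gather*}
\dim_L\nu=\max\{d\in[0,n]:\ \Phi^d(\ell(\nu))\le h(\nu)\},\\
P_+=\sup_{\nu\in\cE}\Big(h(\nu)-\int\log|\det Df|_E|\,d\nu\Big).
\end{gather*}
The first quantity is a Lyapunov dimension of the kind proposed for chaotic saddles in \cite{HOY}.

\begin{theorem}\label{main}
Let $f$ be $C^\infty$ and let $\Lambda$ be any compact invariant set with $W^s_+(\Lambda)\neq\emptyset$. Then $\cE\ne\emptyset$ and
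\begin{equation}\label{bound}
\dim_H W^s_+(\Lambda)\le\sup_{\nu\in\cE}\dim_L\nu\le n+\frac{P_+}{s}.
\end{equation}
The same bounds hold for the packing dimension of $W^s(\Lambda)\cap\{\underline\chi>0\}$.
\end{theorem}

In the setting of \eqref{sw} we have $W^s_+(\Lambda)=W^s(\Lambda)$ and $P_+=P(\phi^u)$. There the first inequality in \eqref{bound} refines \eqref{sw}, and $C^1$ smoothness suffices (Theorem~\ref{c1}). For general $\Lambda$ the theorem fails in class $C^r$ for every finite $r$ (Example~2). A weaker form of \eqref{bound} that does not mention $\hat\Lambda$ is
\[
\dim_H W^s_+(\Lambda)\le n-1+\sup_\mu \frac{h_\mu(f)}{\lambda^+_{\min}(\mu)},
\]
where $\mu$ runs over the ergodic measures on $\Lambda$ with a positive exponent and $\lambda^+_{\min}(\mu)$ is the smallest such exponent.

Equality cannot be expected in general, even for affine horseshoes \cite{PW}. It does hold in the following two cases, in which $f$ is a $C^\infty$ diffeomorphism.
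\begin{enumerate}
\item[(R)] Every ergodic measure of positive entropy on $\Lambda$ has $n-1$ negative exponents. Put $u=1$. By Ruelle's inequality this case includes every compact invariant set of a surface diffeomorphism.
\item[(C)] $M$ is a complex surface, so $n=4$, and $f$ is holomorphic. Put $u=2$.
\end{enumerate}
Call an ergodic measure $\mu$ a \emph{saddle measure} if it has $u$ positive and $n-u$ negative exponents. We denote the largest exponent of $\mu$ by $\lambda_1(\mu)$.

\begin{theorem}\label{exact}
Assume {\rm(R)} or {\rm(C)}, and suppose that $\Lambda$ carries a saddle measure. Then
\[
\dim_H W^s_+(\Lambda)=n-u+\sup\Big\{\frac{h_\mu(f)}{\lambda_1(\mu)}:\ \mu \text{ a saddle measure on }\Lambda\Big\}.
\]
This is also the Hausdorff and the packing dimension of $W^s(\Lambda)\cap\{\underline\chi>0\}$.
\end{theorem}

For basic sets on surfaces this formula goes back to McCluskey and Manning \cite{MM}. Case (C) applies to every complex H\'enon map, where $K^+=W^s(K)$ by \cite{BS}. If such a map expands volume, then $\underline\chi>0$ everywhere, and we obtain the exact dimension of $K^+$. Estimates for non-hyperbolic H\'enon maps were given in \cite{W}.

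The characterization of full dimension in \cite{SW} extends as follows.

\begin{theorem}\label{full}
Let $f$ be $C^\infty$ and let $\Lambda$ be a compact invariant set. Suppose that
\begin{enumerate}
\item[(i)] $\dim_H\big(W^s(\Lambda)\cap\{\overline\chi\ge a\}\big)=n$ for some $a>0$.
\end{enumerate}
Then some $\nu\in\cE$ satisfies $h(\nu)\ge\int\log|\det Df|_E|\,d\nu$, and $\Lambda$ contains a non-constant $C^1$ path. In the cases {\rm(R)} and {\rm(C)}, condition {\rm(i)} is equivalent to each of the following:
\begin{enumerate}
\item[(ii)] $\Lambda$ carries a saddle measure which is an SRB measure;
\item[(iii)] $W^s_+(\Lambda)$ has positive volume.
\end{enumerate}
\end{theorem}

On surfaces, the passage from positive volume to an SRB measure is due to Burguet \cite{B3} and to Buzzi, Crovisier and Sarig \cite{BCS2}. In higher dimension Ben Ovadia and Burguet \cite{BB} obtain, also from positive volume, a measure that is absolutely continuous along unstable discs. What is new in Theorem~\ref{full} is that it assumes only full Hausdorff dimension.

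Our proof uses Yomdin's reparametrizations \cite{Y2,G}, which Burguet \cite{B2} applied to compare pointwise exponents with the entropy of empirical measures. The principle that stretches of an orbit without expansion produce no entropy comes from \cite{BCS1,B3}; see \cite{BB,BLT} for higher dimensions. We implement it for all ranks at once by combining Yomdin's quantitative Sard theorem \cite{Y1} with the map \eqref{riccati}. This map is the covariance recursion of the Kalman filter, whose collapse onto unstable directions is known in filtering theory \cite{GG}.

Section~2 contains the proofs of the three theorems. Section~3 treats hyperbolic sets of $C^1$ diffeomorphisms and gives the counterexample in class $C^r$.

\section{Stable sets for smooth maps}

In this section $f$ is $C^\infty$. If $M$ is compact put $X=M$. Otherwise let $X$ be the set of points whose forward orbits stay in a fixed compact neighborhood of $\Lambda$. In the second case $f$ is a diffeomorphism and every point of $W^s(\Lambda)$ has an iterate in $X$. Hausdorff and packing dimensions are countably stable, so it suffices to prove the upper bounds for points of $X$. The sets $X$ and $\hat X=\pi^{-1}(X)$ are compact and forward invariant.

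We begin with the linear algebra of $\hf$. For $z=(x,Q)\in\hat X$ put
\[
T_i=Df^i(x)Q^{1/2},\qquad G_m(z)=I+\sum_{i=1}^mT_i^*T_i,\qquad \varphi(z)=\tfrac12\log\det G_1(z).
\]
Let $\beta(m,z)=(\beta_1\ge\dots\ge\beta_n)$ list the logarithms of the eigenvalues of $G_m(z)^{1/2}$. They are non-negative and continuous in $z$. We write $G_m(x)$ and $\beta(m,x)$ when $z=(x,I)$. Put $\Gamma=\max_{\hat X}\varphi$ and $S_m\varphi=\sum_{i<m}\varphi\circ\hf^i$.

\begin{lemma}\label{gram}
We have $\hf^m(z)=(f^m(x),T_mG_m(z)^{-1}T_m^*)$ and $S_m\varphi(z)=\frac12\log\det G_m(z)$. Moreover $0\le\beta_i(m+1,z)-\beta_i(m,z)\le\Gamma$, and for $d\in[0,n]$
\begin{equation}\label{super}
\Phi^d(\beta(m+l,z))\ge\Phi^d(\beta(m,z))+\Phi^d(\beta(l,\hf^mz)).
\end{equation}
\end{lemma}

\begin{proof}
If $G>0$ and $R=TG^{-1}T^*$, then $(I+R)T=TG^{-1}(G+T^*T)$. Hence $T(G+T^*T)^{-1}T^*=R(I+R)^{-1}$, and the first formula follows by induction.

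Write $\hf^mz=(f^mx,Q_m)$. By the first formula and the polar decomposition, $T_mG_m(z)^{-1/2}=Q_m^{1/2}O$ for an isometry $O$. Therefore
\[
G_{m+l}(z)=G_m(z)^{1/2}\,O^*G_l(\hf^mz)\,O\,G_m(z)^{1/2}.
\]
Taking determinants gives the formula for $S_m\varphi$. For integer $d$, the product of the $d$ smallest singular values is supermultiplicative. This gives \eqref{super} for integer $d$, and then for all $d$ by interpolation. Finally, the increments of the $\beta_i$ are non-negative because $G_{m+1}\ge G_m$, and their sum is $\varphi(\hf^mz)$.
\end{proof}

\begin{lemma}\label{exponents}
Let $\nu$ be an ergodic measure on $\hat X$. Then $k=\dim E$ is constant almost everywhere, and the exponents of $Df|_E$ are $k$ of the positive exponents of $\pi_*\nu$, counted with multiplicity. Moreover $\beta(m,z)/m\to\ell(\nu)$ almost everywhere. In particular
\[
\int\varphi\,d\nu=\Phi^n(\ell(\nu))=\int\log|\det Df|_E|\,d\nu,
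\]
and this number is positive exactly when $k\ge1$.
\end{lemma}

\begin{proof}
Write $A=Df(x)$. Since $E(\hf z)=AE(z)$, the dimension of $E$ does not increase along orbits. It is therefore constant almost everywhere, and $A$ is injective on $E(z)$. For $v\in E(z)$ put $|v|_z^2=\langle Q^{-1}v,v\rangle$, the inverse being taken on $E(z)$. On $E(\hf z)$ the inverse of $R(I+R)^{-1}$ is $R^{-1}+I$, so
\[
|Av|_{\hf z}^2=|v|_z^2+|Av|^2 .
\]
Choose $c\in(0,1)$ such that $Z=\{Q|_E\ge cI\}$ has positive measure. On $Z$ we have $c|v|_z^2\le|v|^2$. Thus the squared norm $|\cdot|_z^2$ never decreases along an orbit, and it is multiplied by at least $(1-c)^{-1}$ at each visit to $Z$. By Birkhoff's theorem every non-zero $v\in E(z)$ grows exponentially along these visits. Intersecting the Oseledets filtration with $E$ gives the claim about exponents.

Since $G_m\ge T_m^*T_m$ and $G_m\ge I$, we have $\liminf\beta_i(m,z)/m\ge\ell_i$. The vectors $v$ with $\limsup\frac1m\log|T_mv|\le\ell_i$ form a subspace of codimension at most $i-1$. As $\ell_i\ge0$, the minimax principle gives $\limsup\beta_i(m,z)/m\le\ell_i$.
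\end{proof}

We turn to reparametrizations. Write $\|F\|_r=\max_{1\le i\le r}\sup\|D^iF\|$. For a linear map $A$ on an $n$-dimensional space, with singular values $\alpha_i$, put
\[
J(A)=\det(I+A^*A)^{1/2}=\prod_i(1+\alpha_i^2)^{1/2}.
\]
Then $\|\wedge^iA\|\le J(A)$ for all $i$. Also $J(AB)\le J(A)$ and $J(A+B)\le2^nJ(A)$ whenever $\|B\|\le1$.

Given $r\ge2$, fix $c_r\in(0,\frac12]$ such that $\|\psi\|_r\le1$ and $\|\theta\|_r\le c_r$ imply $\|\psi\circ\theta\|_r\le1$. A \emph{reparametrization} for a map $F:[0,1]^n\to\bR^N$ is a $C^r$ map $\theta:[0,1]^n\to[0,1]^n$ with $\|\theta\|_r\le c_r$ and $\|F\circ\theta\|_r\le\frac12$.

We use the Yomdin--Gromov algebraic lemma \cite{G,B1}: a compact semialgebraic subset of a unit cube, of dimension at most $n$, is the union of the images of boundedly many $C^r$ maps on $[0,1]^n$ with $\|\cdot\|_r\le1$. The bound depends only on $r$, the ambient dimension, and the complexity of the set, that is, the number and degrees of the defining polynomials. Part (a) of the next lemma is a form of the quantitative Sard theorem \cite{Y1,YC}, and part (c) is the basic step of \cite{Y2}.

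\begin{lemma}\label{yomdin}
There is $C_0=C_0(n,N,r)$ with the following property. Let $K,V\ge1$, let $F:[0,1]^n\to\bR^N$ be $C^r$ with $\|D^rF\|\le K$, and let $\Sigma=\{t:J(DF(t))\le V\}$. Then:
\begin{enumerate}
\item[(a)] $F(\Sigma)$ is covered by at most $C_0K^{n/r}V$ unit balls;
\item[(b)] $\Sigma$ is covered by the images of at most $C_0K^{n/r}V$ reparametrizations;
\item[(c)] the preimage under $F$ of a unit ball is covered by the images of at most $C_0K^{n/r}$ reparametrizations.
\end{enumerate}
\end{lemma}

\begin{proof}
Constants $C$ depend only on $n,N,r$. Divide $[0,1]^n$ into at most $CK^{n/r}$ equal cubes and rescale each one. Rescaling does not increase $J(DF)$. So it suffices to prove the lemma without the factor $K^{n/r}$ when $|F-F_0|\le1$ and $\|F-F_0\|_r\le1$ for a polynomial map $F_0$ of degree less than $r$.

Let $B$ be a closed ball of radius $2$. The algebraic lemma, applied to the graph of $F_0$ over $F_0^{-1}(B)$, covers $F_0^{-1}(B)$ by $C$ maps $\theta$ with $\|\theta\|_r\le C$ and $\|F_0\circ\theta\|_r\le C$. Then $\|F\circ\theta\|_r\le C$, and a bounded subdivision turns these maps into reparametrizations. This proves (c). Now $\Sigma\subset Z=\{t\in[0,1]^n:J(DF_0(t))\le2^nV\}$. Hence (a) and (b) follow once we cover $Y=F_0(Z)$ by $CV$ unit cubes.

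The sets $Z$ and $Y$ are compact and semialgebraic of bounded complexity. For $S\subset\{1,\dots,N\}$ let $p_S:\bR^N\to\bR^S$ be the projection. By semialgebraic choice there is $Z_S\subset Z$ of bounded complexity which $p_S\circ F_0$ maps bijectively onto $p_S(Y)$. Its dimension is at most $|S|$, so its $|S|$-dimensional volume is at most $C$ by the Cauchy--Crofton formula. The area formula gives $\vol_{|S|}p_S(Y)\le CV$. Averaging over translations, we find a translate $\mathcal L$ of $\bZ^N$ with
\[
\sum_S\#\big(p_S(Y)\cap p_S(\mathcal L)\big)\le CV .
\]
If a closed unit cube of this grid meets $Y$, take a face of least dimension that meets $Y$, possibly the cube itself. It spans a plane $p_S^{-1}(y)$ with $y\in p_S(Y)\cap p_S(\mathcal L)$. Its relative boundary misses $Y$, so it contains a connected component of $Y\cap p_S^{-1}(y)$. Each such section has at most $C$ components, and each component lies in at most $2^N$ cubes. Thus at most $CV$ cubes meet $Y$.
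\end{proof}

Embed $M$ isometrically in some $\bR^N$. Extend $f$ from a neighborhood of $X$ in $M$ to a compactly supported smooth map of $\bR^N$, still denoted by $f$, and fix $b\ge0$ with $\|Df\|\le e^b$ on $\bR^N$. At points $x\in X$, derivatives are still understood to act on $T_xM$.

Given $r$ and $q$, the map $y\mapsto\e^{-1}f^q(\e y)$ has $\|\cdot\|_r\le e^{bq}$ if $\e=\e(r,q)$ is small. By the chain rule there is $C_r\ge1$, independent of $q$, such that for $\gamma:[0,1]^n\to\bR^N$
\begin{equation}\label{scale}
\|\gamma\|_r\le\e\quad\Longrightarrow\quad\|f^q\circ\gamma\|_r\le K\e,\qquad K=C_re^{bq}.
\end{equation}

For $x\in X$ and a set $U$ of probability measures on $\hat X$ put
\[
\sigma_m(x)=\frac1m\sum_{i<m}\delta_{\hf^i(x,I)},\qquad X_m(U)=\{x\in X:\ \sigma_m(x)\in U\}.
\]
For an invariant measure $\sigma$ on $\hat X$ with ergodic decomposition $\int\nu\,d\tau(\nu)$, put
\[
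H(\sigma)=\int\min\Big\{h(\nu),\int\varphi\,d\nu\Big\}\,d\tau(\nu).
\]
Components with $E=0$ contribute nothing to $H(\sigma)$, whatever their entropy. This is the point of the following count.

\begin{proposition}\label{charts}
Let $\sigma$ be an invariant measure on $\hat X$ and let $\eta>0$. For every large $r$ there are a weak$^*$ neighborhood $U$ of $\sigma$ and a constant $C_1$ with the following property. For large $m$, the set $X_m(U)$ is covered by the images of at most $e^{m(H(\sigma)+\eta)}$ maps $\psi:[0,1]^n\to M$ such that
\begin{equation}\label{chart}
\|\psi\|_r\le1,\qquad \|G_m(\psi(t))^{1/2}D\psi(t)\|\le C_1\ \text{ whenever }\psi(t)\in X .
\end{equation}
\end{proposition}

\begin{proof}
Put $H=H(\sigma)$ and $\delta=\eta/6$, and let $r\ge2$ satisfy $nb/r<\delta$. With $K$ as in \eqref{scale}, fix $q$ so large that
\[
eC_0K^{n/r}\le e^{\delta q},\qquad n(bq+1)+2\le e^{\delta q},
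\]
and then fix $\e=\e(r,q)$.

\emph{Step 1: two ways to refine a chart.} Fix an integer $p\ge0$. For $x\in X$ put
\[
A_k=Df^{p+kq}(x),\qquad \tG_k(x)=G_p(x)+\sum_{i=1}^kA_i^*A_i,\qquad v_k(x)=\frac12\log\frac{\det\tG_{k+1}(x)}{\det\tG_k(x)}.
\]
Since $G_p(x)\ge A_0^*A_0$ and $\|Df\|\le e^b$, we have
\begin{equation}\label{compare}
\tG_k\le G_{p+kq}\le C_2\tG_k,\qquad C_2=1+qe^{2bq}.
\end{equation}
Also $e^{v_k}=J(A_{k+1}\tG_k^{-1/2})$ and $\|A_k\tG_k^{-1/2}\|\le1$, so $0\le v_k\le n(bq+1)$.

Call a $C^r$ map $\psi:[0,1]^n\to M$ a \emph{$k$-chart} if
\[
\|\psi\|_r\le1,\qquad\|f^{p+kq}\circ\psi\|_r\le\e,\qquad \|\tG_k(\psi(t))^{1/2}D\psi(t)\|\le\e\ \text{ when }\psi(t)\in X.
\]
Finitely many $0$-charts cover $X$. Let $\psi$ be a $k$-chart and put $F=\e^{-1}f^{p+(k+1)q}\circ\psi$. Then $\|F\|_r\le K$ by \eqref{scale}. If $\theta$ is a reparametrization for $F$, then $\psi\circ\theta$ is a $(k+1)$-chart, because for a unit vector $w$
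\[
|\tG_{k+1}^{1/2}D(\psi\circ\theta)w|^2=|\tG_k^{1/2}D\psi\,D\theta\,w|^2+\e^2|D(F\circ\theta)w|^2\le\e^2/2 .
\]
If $x=\psi(t)\in X$, then $DF(t)=(A_{k+1}\tG_k^{-1/2})(\e^{-1}\tG_k^{1/2}D\psi(t))$, so $J(DF(t))\le e^{v_k(x)}$. Lemma~\ref{yomdin}(b) and (c) now give two statements about the points $x\in X$ in the image of $\psi$.
\begin{enumerate}
\item[(A)] For $v\ge0$, those with $v_k(x)\le v+1$ are covered by at most $e^{v+\delta q}$ charts of level $k+1$.
\item[(B)] Those for which $f^{p+(k+1)q}(x)$ lies in a given set of diameter less than $\e$ are covered by at most $e^{\delta q}$ charts of level $k+1$.
\end{enumerate}

\emph{Step 2: the neighborhood.} Let $\mu=\pi_*\sigma$. Let $\xi$ be a finite partition of $X$ into sets of diameter less than $\e$ whose boundaries in $X$ are $\mu$-null. Put $\xi_L=\bigvee_{i=1}^Lf^{-i}\xi$ and
\[
c(z)=\min\{S_L\varphi(z),\,-\log\mu(\xi_L(\pi z))\}\in[0,\Gamma L].
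\]
Let $\nu$ be the ergodic component of a $\sigma$-typical point $z$. Then $\pi z$ is generic for $\pi_*\nu$, which is therefore its ergodic component for $\mu$. By the theorems of Birkhoff and Shannon--McMillan--Breiman, $c(z)/L$ tends to $\min\{\int\varphi\,d\nu,\,h_{\pi_*\nu}(f,\xi)\}$ as $L\to\infty$. We can thus fix a multiple $L$ of $q$ such that
\[
\int c\,d\sigma<L(H+\delta),\qquad 2(\Gamma L+2)\le e^{\delta L},\qquad C_2^{n/2}\le e^{\delta L}.
\]
The bounded function $c$ is continuous at $\sigma$-almost every point. Hence the first inequality persists for all measures in a neighborhood $U$ of $\sigma$.

\emph{Step 3: counting.} Let $m\ge L$ and $x\in X_m(U)$. Since $c\ge0$, there is $p\in\{0,\dots,L-1\}$ such that, with $m'=\lfloor(m-p)/L\rfloor$ and $c_i=c(\hf^{p+iL}(x,I))$,
\begin{equation}\label{cost}
\sum_{i<m'}c_i\le m(H+\delta).
\end{equation}
The \emph{label} of $x$ consists of such a $p$, the integers $\lceil v_k(x)\rceil$ for $k<m'L/q$, the integers $\lceil c_i\rceil$ for $i<m'$, and for each $i$ the choice of a term realizing the minimum in $c_i$. There are at most $Le^{2\delta m}$ labels.

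Fix a label, and let $v_k$ and $c_i$ be the values at one point with this label. We cover all points with this label by starting from the $0$-charts and passing through the time blocks $[p+iL,p+(i+1)L]$ in turn.

If $c_i$ is realized by $S_L\varphi$, we use (A) at each of the $L/q$ steps of the block. The sum of the corresponding $v_k$ telescopes. By \eqref{compare} and Lemma~\ref{gram} it is at most $c_i+\frac n2\log C_2$.

Otherwise $f^{p+iL}(x)$ lies in an atom of $\xi_L$ of measure at least $e^{-c_i-1}$. There are at most $e^{c_i+1}$ such atoms, and for each of them we use (B) at each step.

In both cases the number of charts is multiplied by at most $e^{c_i+2\delta L}$. By \eqref{cost}, all labels together need at most $Ce^{m(H+5\delta)}$ charts, with $C$ independent of $m$. The final charts have level $k=m'L/q$, and $0\le m-(p+kq)<L$. Hence $G_m\le C\tG_k$, which gives \eqref{chart}.
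\end{proof}

The next result is the local form of Theorem~\ref{main}.

\begin{theorem}\label{local}
Let $0<d<n$ and $j=\lceil n-d\rceil$. Let $\sigma=\int\nu\,d\tau(\nu)$ be an invariant measure on $\hat X$ with
\begin{equation}\label{gap}
H(\sigma)<\int\Phi^d(\ell(\nu))\,d\tau(\nu).
\end{equation}
Then there are an open neighborhood $U$ of $\sigma$ and $\eta>0$ such that for all large $m$:
\begin{enumerate}
\item[(a)] $\beta_j(m,x)\ge\eta m/n$ for all $x\in X_m(U)$;
\item[(b)] for each integer $l$, the set $\{x\in X_m(U):\lfloor\beta_j(m,x)\rfloor=l\}$ is covered by at most $e^{dl-\eta m}$ balls of radius $e^{-l}$.
\end{enumerate}
In particular, the points lying in infinitely many of the sets $X_m(U)$ form a set of zero $d$-dimensional Hausdorff measure.
\end{theorem}

\begin{proof}
Put $H=H(\sigma)$. By Lemma~\ref{exponents} and bounded convergence there are $\eta>0$ and $L$ with $\int\Phi^d(\beta(L,z))\,d\sigma>L(H+5\eta)$. Apply Proposition~\ref{charts} with this $\eta$ and with $r>n\Gamma/\eta$. Shrink $U$ so that the last integral inequality holds for every measure in $U$.

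Apply \eqref{super} along each residue class modulo $L$, and average over the classes. For large $m$ and $x\in X_m(U)$, the vector $\beta=\beta(m,x)$ then satisfies
\begin{equation}\label{growth}
\Phi^d(\beta)\ge\frac mL\int\Phi^d(\beta(L,\cdot))\,d\sigma_m(x)-\Gamma L\ge m(H+4\eta).
\end{equation}
Since $\Phi^d(\beta)=\sum_{i>j}\beta_i+(d-n+j)\beta_j\le n\beta_j$, we obtain (a).

In (b) we may assume that the set is non-empty, so $0\le l\le\Gamma m$. Let $\psi$ be one of the maps from Proposition~\ref{charts}, and put $F=e^l\psi$. Suppose $\psi(t)$ belongs to the set in (b). By \eqref{chart}, $J(DF(t))\le J(C_1e^lG_m^{-1/2})$. Hence, by \eqref{growth},
\[
J(DF(t))\le C\exp\sum_{i>j}(\beta_j-\beta_i)=C\exp\big(d\beta_j-\Phi^d(\beta)\big)\le C'e^{dl-m(H+4\eta)}.
\]
Apply Lemma~\ref{yomdin}(a) with this bound as $V$ and with $K=e^l$, so that $K^{n/r}\le e^{\eta m}$. Summing over $\psi$, we cover the set by $C''e^{dl-2\eta m}$ balls of radius $e^{-l}$. This proves (b).

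By (b), $X_m(U)$ is covered by balls whose radii have $d$-th powers summing to at most $(\Gamma m+1)e^{-\eta m}$. This is summable in $m$, which gives the last assertion.
\end{proof}

For the lower bound we use a standard mass distribution argument.

\begin{proposition}\label{lower}
Let $f$ be a diffeomorphism, and let $\mu$ be an ergodic measure on $\Lambda$ with $\lambda=\lambda_1(\mu)>0$ and with $p$ negative exponents. Then
\[
\dim_H\big(W^s(\Lambda)\cap\{\underline\chi>0\}\big)\ge p+h_\mu(f)/\lambda .
\]
\end{proposition}

\begin{proof}
Let $B(x,\e,m)$ be the set of $y$ with $\dist(f^ix,f^iy)<\e$ for $0\le i<m$. Fix $\eta>0$ and choose $q$ with $\int\log\|Df^q\|\,d\mu<q(\lambda+\eta)$. For orbit segments near $\Lambda$, submultiplicativity gives
\[
\log\|Df^m(y)\|\le C+\frac1q\sum_{i<m}\log\|Df^q(f^iy)\| .
\]
By uniform continuity, Birkhoff's theorem and the Brin--Katok formula \cite{BK}, there are $\e>0$, $C\geq1$ and a compact set $Y\subset\Lambda$ of positive measure such that for $x\in Y$ and all $m$
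\[
\|Df^m\|\le Ce^{m(\lambda+2\eta)}\ \text{ on }B(x,2\e,m),\qquad \mu(B(x,4\e,m))\le Ce^{-m(h_\mu(f)-\eta)}.
\]
After shrinking $Y$, the stable manifold theorem gives a continuous family of $p$-dimensional $C^1$ stable discs $W_x\subset\bigcap_mB(x,\e,m)$, $x\in Y$. Points of $W_x$ have the same forward exponents as $x$ \cite[Theorems 4.1 and 5.1]{R}. So the non-zero finite measure $\omega=\int_Y\vol_{W_x}d\mu(x)$ is carried by $W^s(\Lambda)\cap\{\underline\chi>0\}$.

Let $B$ be a ball of radius $\rho=\frac{\e}{2C}e^{-m(\lambda+2\eta)}$. If $B$ meets $W_x$, the mean value inequality gives $B\subset B(x,2\e,i)$ for $i=1,\dots,m$, by induction on $i$. Thus all such $x$ lie in a single set $B(x_0,4\e,m)$ with $x_0\in Y$, and $\omega(B)\le C'\rho^pe^{-m(h_\mu(f)-\eta)}$. The mass distribution principle gives the lower bound $p+(h_\mu(f)-\eta)/(\lambda+2\eta)$. Let $\eta\to0$.
\end{proof}

Before proving the theorems of the introduction, we show why they take the form they do.

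\medskip\noindent
{\bf Example 1.} Let $V=y^2/2-x^2/2+x^4/4$. Let $f$ be the time-one map of the field $\dot x=y$, $\dot y=x-x^3-yV$, cut off outside a large disc. Since $\dot V=-y^2V$, the figure eight $\Lambda=\{V=0\}$ attracts a neighborhood. Its only invariant measure is the point mass at the origin, with exponents $\pm1$. Both bounds in \eqref{bound} equal $1$, while $\dim_HW^s(\Lambda)=2$. So $W^s_+$ cannot be replaced by $W^s$.

Next take the product with $t\mapsto et$ on $\bR$. Then $W^s_+(\Lambda\times\{0\})=W^s(\Lambda)\times\{0\}$ has dimension $2$. With the unstable Oseledets space in place of $E$, both bounds would equal $1$. So $E$ cannot be replaced by $E^u$.

Finally, the product of $f$ with a hyperbolic toral automorphism satisfies (i) and (iii) of Theorem~\ref{full} on $\Lambda\times\mathbb T^2$, but has no SRB measure there, as observed in \cite{B3}.

\begin{proof}[Proof of Theorem \ref{main}]
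Let $\mathcal K$ be the set of invariant measures $\sigma$ on $\hat\Lambda$ with $\int\varphi\,d\sigma>0$. For $x\in X\cap W^s(\Lambda)$, all limit points of $\sigma_m(x)$ are invariant measures on $\hat\Lambda$. By Lemma~\ref{gram},
\begin{equation}\label{chi}
\int\varphi\,d\sigma_m(x)\ge\frac{\beta_1(m,x)}m\ge\frac1m\log\|Df^m(x)\| .
\end{equation}
So some limit point lies in $\mathcal K$ if $\overline\chi(x)>0$, and all of them do if $\underline\chi(x)>0$. By Lemma~\ref{exponents}, the ergodic decomposition of any $\sigma\in\mathcal K$ gives positive weight to $\cE$. In particular $\cE\neq\emptyset$.

The first inequality in \eqref{bound} is trivial if the supremum is $n$. Otherwise let $\sup_\cE\dim_L\nu<d<n$. For $\nu\in\cE$ we have $h(\nu)<\Phi^d(\ell(\nu))$, and components with $E=0$ contribute zero to both sides of \eqref{gap}. Hence \eqref{gap} holds for every $\sigma\in\mathcal K$. Countably many of the neighborhoods given by Theorem~\ref{local}, say $U_1,U_2,\dots$, cover $\mathcal K$. Each point of $X\cap W^s_+(\Lambda)$ lies in $X_m(U_i)$ for some $i$ and infinitely many $m$. Therefore $\dim_HW^s_+(\Lambda)\le d$.

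By compactness of the set of limit measures, each point of $X\cap W^s(\Lambda)$ with $\underline\chi>0$ lies in one of the sets
\[
Y=\bigcap_{m\ge m_0}X_m(U_1\cup\dots\cup U_k).
\]
Here we may take $m_0$ so large that Theorem~\ref{local} applies to $U_1,\dots,U_k$ for $m\ge m_0$. Let $l_0>\Gamma m_0$ be an integer. By Theorem~\ref{local}(a) and Lemma~\ref{gram}, each $x\in Y$ satisfies $l_0\le\beta_j(m,x)\le l_0+\Gamma$ for some $m\ge m_0$. Sum the bound in Theorem~\ref{local}(b) over $m\ge m_0$, $i\le k$ and $l\in[l_0,l_0+\Gamma]$. This covers $Y$ by $Ce^{dl_0}$ balls of radius $e^{-l_0}$. So $\overline{\dim}_BY\le d$, which gives the bound on the packing dimension.

Finally let $\nu\in\cE$, $\ell=\ell(\nu)$ and $P=h(\nu)-\Phi^n(\ell)\le P_+$. Note that $0<\ell_1\le s$. If $P\ge0$, then $\dim_L\nu=n\le n+P/s$. If $P<0$, the inequality $\Phi^d(\ell)\ge\Phi^n(\ell)-(n-d)\ell_1$ gives $\dim_L\nu\le n+P/\ell_1\le n+P/s$.
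\end{proof}

\noindent{\it Remark.} When $0\ne E\ne E^u$, part of $h(\nu)$ may be produced in directions transverse to $E$, and \eqref{bound} may then be far from sharp. We do not prove a version that counts only entropy along $E$.

\begin{proof}[Proof of Theorem \ref{exact}]
Proposition~\ref{lower} gives the lower bounds. For the upper bounds we estimate $\dim_L\nu$ for $\nu\in\cE$. In case (C) we use a Hermitian metric, which does not affect the statement. Then every $Q$ occurring in $\hat\Lambda$ is complex linear. Thus $\dim E\ge u$ in both cases.

If $h(\nu)=0$, then $\dim_L\nu=n-\dim E\le n-u$. If $h(\nu)>0$, then $\mu=\pi_*\nu$ is a saddle measure. This follows from Ruelle's inequality for $f$ and $f^{-1}$, together with (R) or with the fact that in case (C) the exponents come in equal pairs. By Lemma~\ref{exponents}, $\ell(\nu)$ then has exactly $u$ non-zero entries, all equal to $\lambda_1(\mu)$. So $\dim_L\nu\le n-u+h_\mu(f)/\lambda_1(\mu)$, and Theorem~\ref{main} applies.
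\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
\emph{The measure.} Suppose that $h(\nu)<\Phi^n(\ell(\nu))$ for all $\nu\in\cE$. Then each invariant measure $\sigma$ on $\hat\Lambda$ with $\int\varphi\,d\sigma\ge a$ satisfies \eqref{gap} for $d=n$, and hence for some $d<n$. These measures form a compact set, so finitely many of the neighborhoods from Theorem~\ref{local} cover them. By \eqref{chi}, the set in (i) has dimension at most the largest of the corresponding numbers $d$. This contradicts (i).

\emph{The path.} Suppose that $\Lambda$ contains no non-constant $C^1$ path. We contradict (i) by a porosity argument. Take $r\ge2$ with $b/r<a/2$. Then take $q$, $K$ and $\e$ as in \eqref{scale}, with $q$ so large that $N_1=\lceil K^{1/r}\rceil\le e^{aq/2}$. Put $g=f^q$, and choose $\kappa>0$ such that $\|\gamma\|_{r-1}\le\kappa$ implies $\|g\circ\gamma\|_{r-1}\le\e$. Call a map $\gamma:[0,1]^n\to\bR^N$ with $\|\gamma\|_r\le\e$ \emph{large} if $\|\gamma\|_{r-1}>\kappa$.

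There is an integer $N_2\ge\max\{K,2\}$ such that every large $\gamma$ sends one of the $N_2^n$ equal subcubes of $[0,1]^n$ to a set at distance more than $1/N_2$ from $\Lambda$. Otherwise the Arzel\`a--Ascoli theorem would give a non-constant $C^{r-1}$ map into $\Lambda$.

Cover $X$ by finitely many embedded cubes $\psi:[0,1]^n\to M$ with $\|\psi\|_r\le\e$, and fix one. Starting from $[0,1]^n$ at level $0$, we construct cubes $\Delta$ of level $k$ for which the rescaling $\gamma$ of $g^k\circ\psi|_\Delta$ satisfies $\|\gamma\|_r\le\e$. Divide $\Delta$ into $N_2^n$ cubes if $\gamma$ is large, and into $N_1^n$ cubes otherwise. By \eqref{scale} and the choice of $\kappa$, the new cubes have the required property at level $k+1$.

Fix $k_0$. Let $Y$ be the set of $t$ such that $x=\psi(t)\in X$ satisfies $\overline\chi(x)\ge a$ and $\dist(g^kx,\Lambda)\le1/N_2$ for all $k\ge k_0$. Each large cube of level at least $k_0$ has a child that misses $Y$; discard it. Let $|\Delta|$ be the side of $\Delta$, let $w(\Delta)$ be the number of its large ancestors of level at least $k_0$, and put $\vartheta=1-N_2^{-n}$. By induction, the surviving cubes of each level $k$ satisfy
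\[
\sum_\Delta|\Delta|^n\vartheta^{-w(\Delta)}\le1 .
\]
Let $t\in Y$ and $x=\psi(t)$, and let $\Delta\ni t$ have level $k$. Since $\psi$ is an embedding, $|\Delta|\,\|Dg^k(x)\|\le C$. Also $|\Delta|\ge N_1^{-k}N_2^{-k_0-w(\Delta)}$. For infinitely many $k$ we have $\|Dg^k(x)\|\ge e^{3aqk/4}$. Hence $w(\Delta)\ge ck$ for infinitely many $k$, where $c=aq/(5\log N_2)$.

As $|\Delta|\ge N_2^{-k}$, the surviving cubes of level $k$ with $w(\Delta)\ge ck$ satisfy $\sum|\Delta|^{n-\delta}\le(N_2^\delta\vartheta^c)^k$. This is summable for some $\delta>0$ independent of $k_0$, so $\dim_HY\le n-\delta$. Taking the union over $k_0$ and $\psi$ contradicts (i).

\emph{The equivalence.} Assume (R) or (C). If (i) holds, the measure $\nu$ found above has positive entropy. As in the proof of Theorem~\ref{exact}, $\mu=\pi_*\nu$ is a saddle measure, and $h_\mu(f)\ge u\lambda_1(\mu)$. Together with Ruelle's inequality this gives Pesin's formula, so $\mu$ is an SRB measure \cite{LY}. If (ii) holds, the stable manifolds of typical points fill a set of positive volume by absolute continuity \cite{PS}, and they lie in $W^s_+(\Lambda)$. Clearly (iii) implies (i).
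\end{proof}

\section{Maps of finite smoothness}

Let $\Lambda$ be a hyperbolic set of a $C^1$ diffeomorphism, and now let $u=\dim E^u\ge1$. Lemmas \ref{gram} and \ref{exponents} and the second inequality in \eqref{bound} use only the first derivative, so they remain valid.

\begin{proposition}\label{hyp}
We have $W^s_+(\Lambda)=W^s(\Lambda)$. For every ergodic $\nu$ on $\hat\Lambda$, the vector $\ell(\nu)$ lists all positive exponents of $\pi_*\nu$, and every ergodic measure on $\Lambda$ is such a projection. In particular $P_+=P(\phi^u)$.
\end{proposition}

\begin{proof}
Let $x\in W^s(\Lambda)$. Its orbit eventually stays in a neighborhood of $\Lambda$ that carries an invariant expanding cone field. So $\underline\chi(x)>0$. Pulling back a subspace of a cone, we also get a $u$-dimensional subspace of $T_xM$ on which $\langle G_m(x)v,v\rangle\le C|Df^m(x)v|^2$ for all large $m$, with $C$ independent of $x$. By Lemma~\ref{gram}, every $Q$ occurring in $\hat\Lambda$ has at least $u$ eigenvalues not smaller than $1/C$. Now Lemma~\ref{exponents} gives the claim about $\ell(\nu)$.

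If $x\in\Lambda$ is generic for an ergodic measure $\mu$, then almost every ergodic component of a limit point of $\sigma_m(x)$ projects to $\mu$. The variational principle gives $P_+=P(\phi^u)$.
\end{proof}

The next theorem therefore contains \eqref{sw}. Its proof adapts the covering argument of \cite{Z,FS,Q} from unstable slices to tubes around stable leaves.

\begin{theorem}\label{c1}
Let $\Lambda$ be a locally maximal hyperbolic set of a $C^1$ diffeomorphism, with $u\ge1$. Then
\[
\dim_HW^s(\Lambda)\le\sup_{\nu\in\cE}\dim_L\nu\le n+\frac{P(\phi^u)}s .
\]
\end{theorem}

\begin{proof}
Only the first inequality remains to be proved. Let $\sup_\cE\dim_L\nu<d<n$ and $j=\lceil n-d\rceil$, so that $j\le u$. Let $\alpha_1\ge\dots\ge\alpha_u$ be the singular values of $T=Df^q(x)|_{E^u}$, and put
\[
\phi_q(x)=\sum_{i=j+1}^u\log\alpha_i+(d-n+j)\log\alpha_j .
\]
The sequence $-\phi_q$ is subadditive. By \cite{CFH,BCH}, $\frac1qP(f^q|_\Lambda,-\phi_q)$ converges to the supremum of $h_\mu(f)-\lim\frac1q\int\phi_q\,d\mu$ over ergodic $\mu$ on $\Lambda$. This supremum is negative, by Proposition~\ref{hyp} and because the positive exponents are bounded away from zero. Hence $P(f^q|_\Lambda,-\phi_q)\to-\infty$. Fix a large $q$ such that $g=f^q$ expands $E^u$ and contracts $E^s$ by a factor of at least $4$.

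Use exponential coordinates $(v,w)\in E^s_x\oplus E^u_x$ with the maximum norm. On a small ball, of radius independent of $x\in\Lambda$, the map $g$ agrees with a globally defined map $g_x=(g^s,g^u)$ that differs from $Dg(x)$ by a $\frac18$-Lipschitz map. A \emph{tube} of radius $\rho$ is a set $\{|w-\gamma(v)|\le\rho\}$, where $\gamma$ is $1$-Lipschitz.

The preimage of this tube under $g_x$ is $\{|\Xi|\le\rho\}$, where $\Xi=g^u-\gamma\circ g^s$. The map $\Xi(v,w)-Tw$ is $\frac12$-Lipschitz. So the zero set of $\Xi$ is the graph of a $1$-Lipschitz map $\gamma'$, and $|\Xi(v,w)|\ge\frac12|T(w-\gamma'(v))|$. Cover the ellipsoid $\{|Tw|\le2\rho\}$ by balls of radius $\rho/\alpha_j$, and translate $\gamma'$ by their centers. This covers the preimage by $C_u\prod_{i>j}(\alpha_j/\alpha_i)$ tubes of radius $\rho/\alpha_j$, where $C_u$ depends only on $u$.

The part of a tube of radius $\rho\le1$ over $\{|v|\le1\}$ is covered by $C\rho^{u-n}$ balls of radius $\rho$. Now pull back the tube $\{|w|\le1\}$ from $g^k(x)$ to $x$. For small $\e$, the points whose $g$-orbits stay $\e$-close to that of $x$ up to time $k$ are then covered by balls whose radii have $d$-th powers summing to at most
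\[
C\,C_u^k\exp\Big(-\sum_{i<k}\phi_q(g^ix)\Big).
\]
Sum this over a maximal $(k+1,\e/2)$-separated subset of $\Lambda$ for $g$. If $q$ was chosen with $P(g|_\Lambda,-\phi_q)<-\log C_u$, the total tends to zero as $k\to\infty$. Thus the union of the local stable manifolds of size $\e/2$ has dimension at most $d$. By local maximality and shadowing, countably many preimages of this union cover $W^s(\Lambda)$.
\end{proof}

Without hyperbolicity no finite smoothness is enough. The following construction is a simple variant of one in \cite{B2}.

\medskip\noindent
{\bf Example 2.} Fix an integer $r\ge1$. We define a map of the circle $\bR/4\bZ$. Let $f(x)=2x$ on $[0,\frac34]$, and put $I_k=[1+\frac1{2k+1},1+\frac1{2k}]$ for $k\ge1$. Divide $I_k$ into $2^k$ equal intervals. On each of them let $f$ be an affine function times a fixed rescaled cut-off, so that $f$ vanishes near the endpoints and maps the middle third affinely onto $2^{-(r+1)k}I_{k+1}$. Put $f=0$ on the rest of $[\frac78,\frac32]$, and extend smoothly. The derivatives of order at most $r$ on $I_k$ are $O(k^{2r}2^{-k})$, so $f$ is $C^r$.

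The set $\Lambda=\{0\}\cup\{2^{-i}:i\ge0\}$ is compact and invariant, and it carries only the measure $\delta_0$. Both bounds in \eqref{bound} are therefore zero.

Each middle third in $I_k$ is mapped affinely onto $I_{k+1}$ by $f^{1+(r+1)k}$. Let $Y\subset I_1$ consist of the points that fall in a middle third at every stage. Their orbits converge to $\Lambda$ and have exponent $(\log2)/(r+1)$. At stage $k$ the Cantor set $Y$ has $2^{k(k+1)/2}$ disjoint intervals of length $\rho_k=3^{-k}2^{-k(k+1)/2}|I_1|$. Since $\log\rho_{k+1}/\log\rho_k\to1$, the uniform mass distribution gives $\dim_HY=1$. Thus $\dim_HW^s_+(\Lambda)=1$.

\end{document}
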